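# Online universality in random hypergraphs: a Friedman–Pippenger theorem beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, at a polylogarithmic cost in the density, the random $r$-uniform hypergraph can perform simultaneously and online all the almost-spanning embeddings that it is likely to perform one at a time. An adversary builds a hypergraph in rounds from a prescribed set of roots, and each new part must be embedded at once and for good. We prove that this can be done until $(1-\varepsilon)n$ vertices are occupied, provided only that the adversary respects two first moment conditions. There is no further restriction on degrees, on structure, or on the size of a round. This extends the Friedman–Pippenger method, in random hosts, from trees to all sparse hypergraphs. It gives an extension theorem for rooted hypergraphs of unbounded size, and a simultaneous Kahn–Kalai theorem for edge-coloured hypergraphs. We also show that the exact analogue of the Kahn–Kalai bound for spanning universality is false when $r\ge3$: a factor $(\ln n)^{r-1-o(1)}$ can be necessary.

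## 1. Introduction

A hypergraph is *universal* for a family if every member of the family embeds into it. For a single target $H$, the density at which the binomial random $r$-uniform hypergraph $G^{(r)}(n,p)$ starts to contain $H$ is known up to a logarithmic factor [FKNP, PP]. These theorems do not give universality, because their failure probabilities are too large for a union bound over all targets. They say even less when the target is disclosed gradually by someone who can see the host.

This paper gives a general passage from statements about one target to statements about all targets, including targets with prescribed roots and targets chosen adaptively. Sections 1.1–1.3 describe the three lines of work that it connects. The results are stated in Section 1.4.

### 1.1. Universality of random graphs

The study of bounded-degree universality in $G(n,p)$ goes back to Alon, Capalbo, Kohayakawa, Rödl, Ruciński and Szemerédi [ACK+]. For trees, Alon, Krivelevich and Sudakov [AKS] settled the almost-spanning case and Montgomery [Mon] the spanning case. Cohen Antonir, Lichev and Zhukovskii [CLZ], whose paper is our starting point, made Montgomery's constant independent of the degree bound and treated cycle factors. Chen and Zhang [CZ] then proved tree universality in spectral expanders.

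For general graphs of bounded degree, Campos, Morris, Morris and Riordan [CMMR] reached the $2$-density threshold up to a factor $n^{o(1)}$, using a container theorem of Campos and Cheng [CC]. Ortega [Ort] completed their argument for the $1$-density threshold. As reported in [Ort], Han and Zhan have reduced the error there to $O(\ln n)$. The theorems just described concern graphs of bounded degree that are given in full before the embedding starts.

### 1.2. Online embeddings

Friedman and Pippenger [FP] proved more than universality. In a good expander, a bounded-degree tree can be embedded leaf by leaf, with no knowledge of which leaf comes next. Their method underlies the nonblocking networks of [FFP]. It was developed in [Hax, Mon, DKN] to allow the addition of long paths, and in this form it is a main tool of [Mon] and [CLZ].

The method rests on the submodularity of neighbourhood sizes. It does not apply when one step asks for a large structure with many cycles, whose vertices cannot be chosen one at a time.

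### 1.3. Extensions and linking systems

An extension statement says that every placement of the roots of a rooted graph extends to a copy of that graph. Spencer [Spe] found the thresholds of these statements for fixed rooted graphs, and they are central to the zero-one law of Shelah and Spencer [SS].

The linking systems of [CLZ] are extension statements of unbounded size: every pairing of two sets of terminals must be realised by disjoint paths of a given length. The proof in [CLZ] passes from most pairings to all pairings by composing two path systems, a step that is special to paths.

### 1.4. Main results

Fix $r\ge2$. We write *$r$-graph* for $r$-uniform hypergraph, and *whp* for "with probability tending to $1$ as $n\to\infty$". For a set $F$ of edges, let $V(F)$ be their union. Let $\operatorname{inj}(F,H)$ be the number of injections $V(F)\to V(H)$ that send every edge of $F$ to an edge of $H$.

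**Definition 1.1.** An $r$-graph $H$ is *$q$-sparse* if
$$\operatorname{inj}(F,H)\le n^{|V(F)|}q^{|F|}\quad\text{for every edge set }F.$$
An edge set $E$ is *$q$-safe over* a vertex set $Z$ if
$$n^{|V(F)\setminus Z|}q^{|F|}\ge1\quad\text{for every }F\subseteq E.$$

Both are first moment conditions. If $G^{(r)}(n,q/2)$ contains $H$ with probability at least $1/2$, then $H$ is $q$-sparse. Safety is forced in the same way when the vertices of $Z$ have prescribed images (Lemma 2.3). Up to a constant, the least $q$ for which $H$ is $q$-sparse is the version of the expectation threshold studied in [MNSZ].

**Definition 1.2 (The embedding game).** Let $G$ be an $r$-graph on $[n]$ and let $R\subseteq[n]$. The *$(q,\varepsilon,R)$-game* starts from the edgeless $r$-graph $H_0$ on $R$, embedded by the identity. In round $i$, Builder forms $H_i$ from $H_{i-1}$ by adding at least one new vertex and any number of new edges, subject to two rules:

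1. $H_i$ is $q$-sparse and has at most $(1-\varepsilon)n$ vertices;
2. the set of new edges is $q$-safe over $V(H_{i-1})$.

Embedder must then extend the current embedding of $H_{i-1}$ to an embedding of $H_i$ into $G$. Builder sees $G$ and all earlier moves. Embedder *wins* if she can always move.

**Theorem 1.** For every $r\ge2$ there is $C$ such that the following holds for all $q,\varepsilon\in(0,1)$ and $R\subseteq[n]$, which may depend on $n$. If
$$p\ge C\varepsilon^{-r-2}(\ln n)^{r+12}\,q,$$
then whp Embedder wins the $(q,\varepsilon,R)$-game on $G^{(r)}(n,p)$.

For example, forests of maximum degree $\Delta$ are $(\Delta/n)$-sparse, and adding a leaf is $(1/n)$-safe. This is the setting of [FP]. Joining two old vertices by a path of length $k\ge 2$ is $n^{-1+1/k}$-safe. In general a single round may ask for a linear number of vertices, and degrees may be polynomial in $n$.

A game with one round already gives an extension theorem with no bound on the size of the extension.

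**Corollary 2.** For $q,\varepsilon,R,p$ as in Theorem 1, whp $G^{(r)}(n,p)$ has the following property. Let $H$ be any $r$-graph with $R\subseteq V(H)$ and at most $(1-\varepsilon)n$ vertices. Suppose that, with probability at least $1/2$, $H$ has an embedding into $G^{(r)}(n,q/2)$ that fixes $R$ pointwise. Then $H$ has such an embedding into $G^{(r)}(n,p)$.

Since $H$ ranges over labelled $r$-graphs, all placements of roots inside $R$ are covered. Taking $R=\varnothing$ shows that the universality threshold of *any* family of almost-spanning $r$-graphs is within a polylogarithmic factor of the largest threshold of a member.

Roots can also encode colours. A *coloured embedding* of an $r$-graph with edge colours in $[n]$ into a sequence $(G_1,\dots,G_n)$ is an injection that sends every edge of colour $c$ to an edge of $G_c$.

**Corollary 3.** Let $G_1,\dots,G_n$ be independent copies of $G^{(r)}(n,p)$, where $p\ge C\varepsilon^{-r-3}(\ln n)^{r+13}q$ and $C=C(r)$ is large. Whp this sequence admits a coloured embedding of every edge-coloured $r$-graph on at most $(1-\varepsilon)n$ vertices that has one with probability at least $1/2$ at density $q/2$.

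Theorem 1 leaves $\varepsilon n$ vertices unused, so it does not contain the spanning results of Section 1.1. Some such slack is necessary, already for linking systems of depth two.

Split $[n]$ into sets $A,B,M$ of size $m=n/3$. Given a pairing of $A$ with $B$, ask for a distinct common neighbour in $M$ for each pair. For one pairing this is a perfect matching problem in a random bipartite graph of density $p^2$, so $p=O(\sqrt{\ln n/n})$ suffices. However, if some $v\in M$ has at most $m$ neighbours in $A\cup B$, then some pairing has no pair inside the neighbourhood of $v$. Thus serving all pairings requires $p\ge1/2-o(1)$.

Our last result shows that spanning universality has an additional cost even without roots.

**Theorem 4.** For all $r\ge2$ and $\gamma>0$ there is $\Delta$ such that, along an infinite sequence of values of $n$, there are $q=q(n)$ and a family $\mathcal H$ of $q$-sparse $n$-vertex $r$-graphs of maximum degree $\Delta$ for which whp $G^{(r)}(n,q(\ln n)^{r-1-\gamma})$ is not $\mathcal H$-universal.

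A uniformly random copy of a $q$-sparse $r$-graph is $e^rq$-spread. Hence each member of $\mathcal H$ appears whp at density $O(q\ln n)$ by [FKNP, Bel]. For $r\ge3$, the Kahn–Kalai bound therefore does not extend to universality.

### 1.5. Proof strategy

We split the vertices into about $\ln n$ pools with rapidly increasing prices. Embedder always chooses the cheapest legal extension. We analyse this strategy by induction from the most expensive pool to the cheapest, alternating between two steps.

**From offline to online.** Suppose that every single task can be solved cheaply while avoiding any blocked set of moderate price. Regard all rounds played so far as one task, with their roots fixed at their actual images, and block everything already used. A solution of this task contains a move that was available in each earlier round. Hence the greedy moves cost no more than this solution.

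**From online to offline.** A theorem of Ortega reduces the bound on the failure probability of one task to a deterministic problem: avoid a given family of edge sets of small total weight. The local lemma does this unless some vertex of the task is heavily threatened. We hand such vertices, one at a time, to the online strategy in the more expensive pools, each time closing up so that the remainder stays safe. Each threat is used up only once, so few vertices are handed over. The resulting failure probability allows a union bound over all tasks and all blocked sets.

**Tameness.** Both steps add roots and split vertices, and we cannot afford to lose a constant factor in $q$ each time. We therefore replace sparsity, once, by a counting property that these operations preserve exactly.

Several ingredients have precedents. Cover bounds were applied to universality in [CMMR]. Safe extensions and closures come from [SS]. Passing unserved requests through logarithmically many pools is a device from online matching in expanders (see [MRS]). Comparing greedy choices with an offline solution in the final state is standard in online routing (see [AAF+]).

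### 1.6. Further challenges

We have not optimised the exponent in Theorem 1. For graphs one logarithm is necessary, since roots must not be isolated. It would be interesting to know whether one logarithm suffices. We also do not know whether Builder can be allowed to delete earlier parts, as in the rollback method of [DKN].

In the spanning case we expect Theorem 4 to describe the worst behaviour.

**Conjecture.** For every $r\ge2$ there is $C$ such that whp $G^{(r)}(n,Cq(\ln n)^{r-1})$ contains every $q$-sparse $r$-graph on $n$ vertices.

### 1.7. Organisation

Section 2 collects the tools, and Section 3 treats tameness. Sections 4 and 5 carry out the two inductive steps and prove Theorem 1 and its corollaries. Section 6 proves Theorem 4.

## 2. Preliminaries

### 2.1. Notation

We assume that $n$ is large and put $L=\lceil\ln n\rceil$. Implicit constants depend only on $r$, except in Section 6. A density larger than $1$ is read as $1$. We often identify an $r$-graph with its edge set.

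For an edge set $F$ and a vertex set $Z$, put
$$\mu_q(F,Z)=n^{|V(F)\setminus Z|}q^{|F|}.$$
For $J\subseteq F$ we have
$$\mu_q(F,Z)=\mu_q(J,Z)\,\mu_q\bigl(F\setminus J,\,Z\cup V(J)\bigr).\tag{1}$$
If $q<1$, then an edge set that is $q$-safe over $Z$ has no edge inside $Z$.

### 2.2. Probabilistic lemmas

A *cover* of a family $\mathcal F$ of non-empty sets is a family $\mathcal C$ of non-empty sets such that every member of $\mathcal F$ contains a member of $\mathcal C$. Write $\Omega_p$ for the random subset of $\Omega$ that contains each element independently with probability $p$.

The following is a weaker form of [Ort, Theorem 1.1], obtained by taking the bound on the edge sizes there to be $|\Omega|$. Its proof builds on [CC] and [PP].

**Theorem 2.1 (Ortega).** There is an absolute constant $K$ with the following property. Let $\mathcal F$ be a family of non-empty subsets of a finite set $\Omega$ with $|\Omega|\ge3$. Suppose that $\sum_{C\in\mathcal C}\rho^{|C|}\ge B$ for every cover $\mathcal C$ of $\mathcal F$, and that $K\rho\ln^2|\Omega|\le p\le1$. Then $\Omega_p$ contains no member of $\mathcal F$ with probability at most $e^{-B}$.

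We use the local lemma in the following form.

**Lemma 2.2.** Let $X$ and $A$ be disjoint finite sets with $|X|\le|A|$. Let $\mathcal B$ be a list of non-empty partial injections from $X$ to $A$, where a member defined on $t$ points has a weight of at least $(2e/|A|)^t$. Suppose that, for each element of $X\cup A$, the members involving that element have total weight at most $1/8$. Then some injection $X\to A$ extends no member of $\mathcal B$.

*Proof.* A uniformly random injection extends a given member of size $t$ with probability at most $(e/|A|)^t$. By Lu and Székely [LS], joining incompatible members gives a negative dependency graph for these events.

Incompatible members share a point of $X\cup A$. So the neighbours of a member of size $t$ have total weight at most $t/4$, and the product of $1-z$ over their weights $z$ is at least $e^{-t/2}\ge2^{-t}$. The lopsided local lemma now applies with the given weights. ∎

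**Lemma 2.3.** Let $R\subseteq V(H)\cap[n]$. Suppose that, with probability at least $1/2$, $H$ has an embedding into $G\sim G^{(r)}(n,q/2)$ that fixes $R$ pointwise. Then $H$ is $q$-sparse and $q$-safe over $R$.

*Proof.* For a non-empty edge set $F$,
$$\tfrac12\operatorname{inj}(F,H)\le\mathbb E\operatorname{inj}(F,G)\le n^{|V(F)|}(q/2)^{|F|}.$$
If moreover $F\subseteq H$, then counting embeddings of $F$ that fix $R$ gives $1/2\le\mu_{q/2}(F,R)\le\mu_q(F,R)/2$. ∎

## 3. Sparse hypergraphs are tame

Fix $q\le e^{-2}$, put $\bar q=eq$, and write $\mu=\mu_{\bar q}$ in this section. Set
$$c_1=e\,2^r\,r\,r!,\qquad \kappa=(2e)^{r+1}c_1L^2.$$

A *folding* of an edge set $F$ into $H$ is a map $V(F)\to V(H)$ that sends the edges of $F$ onto distinct edges of $H$. It need not be injective on vertices.

**Definition 3.1.** An $r$-graph $H$ is *tame* if, whenever $F$ is $\bar q$-safe over a set $Z$, every map $Z\cap V(F)\to V(H)$ extends to at most $\kappa^{|F|}\mu(F,Z)$ foldings of $F$ into $H$.

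**Lemma 3.2.** If $H$ is tame and there is a folding $g$ of $H'$ into $H$, then $H'$ is tame. In particular, subgraphs of tame $r$-graphs are tame.

*Proof.* If $f$ is a folding of $F$ into $H'$, then $g\circ f$ is a folding of $F$ into $H$. Since $g$ is injective on the edge set, $g\circ f$ determines the image under $f$ of each edge. Since $g$ is injective within each edge, it then determines $f$. ∎

**Lemma 3.3.** Every $q$-sparse $r$-graph $H$ with at most $n$ vertices is tame.

*Proof.* We first prove a bound that loses a factor $n$ for each root, and then remove this loss in two steps.

**Step 1.** *Let $F$ and $Z$ be arbitrary, and let $\psi:Z\cap V(F)\to V(H)$ take $a$ distinct values. Then $\psi$ extends to at most $n^a\,2^{r|F|}\mu(F,Z)$ foldings.*

Go through $V(F)\setminus Z$ in a fixed order. For each vertex, record either that its image is new, or which of the at most $n$ earlier images it repeats.

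A record with $t$ new images determines a quotient of $F$ with $a+t$ vertices and $|F|$ edges. Foldings with this record give distinct embeddings of the quotient into $H$, so there are at most $n^{a+t}\bar q^{|F|}$ of them. Summing over records gives at most $n^a(2n)^{|V(F)\setminus Z|}\bar q^{|F|}$, as required.

**Step 2.** *Let $J$ be $\bar q$-safe over $Z$, let $\psi:Z\cap V(J)\to V(H)$, and let $S$ be a set of $|J|$ edges of $H$. Then at most $(c_1L)^{|J|}\mu(J,Z)$ foldings of $J$ onto $S$ extend $\psi$.*

Let $\mathcal E\ne\varnothing$ be the set of these foldings and put $\lambda=r\,r!\,L$. As in [ALWZ], choose a maximal $J_0\subseteq J$ such that at least $\lambda^{-|J_0|}|\mathcal E|$ members of $\mathcal E$ have the same restriction to $V(J_0)$. Let $\mathcal E_0$ be the set of these members. Put $Z_0=Z\cup V(J_0)$ and $J_1=J\setminus J_0$. All members of $\mathcal E_0$ agree with one map $\psi_0$ on $Z_0\cap V(J)$, and they send $J_1$ onto the same set $S_1$ of $|J_1|$ edges.

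By maximality, the members of $\mathcal E_0$ have more than $\lambda$ different restrictions to each edge of $J_1$. Each such edge therefore has more than $rL$ different images in $S_1$. Hence every vertex of $\psi_0(Z_0\cap V(J_1))$ lies in more than $rL$ edges of $S_1$, and there are at most $|J_1|/L$ such vertices. Step 1 gives
$$|\mathcal E_0|\le n^{|J_1|/L}\,2^{r|J_1|}\mu(J_1,Z_0)\le(e2^r)^{|J_1|}\mu(J,Z),$$
where we used (1) and $\mu(J_0,Z)\ge1$. Multiplying by $\lambda^{|J_0|}$ proves the claim.

**Step 3.** Let $F$ be $\bar q$-safe over $Z$ and put $m=|F|$. Let $\mathcal E$ be the set of all foldings of $F$ that extend a given map $\psi$ on $Z\cap V(F)$. We count the tuples in $\mathcal E^L$.

The *record* of a tuple $(f_1,\dots,f_i)$ lists all coincidences among the values of $\psi,f_1,\dots,f_i$. It determines the union of the images up to an isomorphism that fixes the values of $\psi$. Suppose that this union has $u$ edges, and $t$ vertices besides the values of $\psi$. Give the record weight $n^t\bar q^{\,u}$. By sparsity, the number of tuples with a given record is at most $n^{rm}$ times its weight.

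Fix a record of an $(i-1)$-tuple, and identify its union with one subgraph $H'\subseteq H$ that realises it. A record of an $i$-tuple extending it is determined by the following data.

- The set $J\subseteq F$ of edges that $f_i$ sends to edges of $H'$. There are at most $2^m$ choices.
- Their image $S\subseteq H'$. There are at most $\binom{Lm}{m}\le(eL)^m$ choices.
- The folding of $J$ onto $S$. By Step 2, there are at most $(c_1L)^m\mu(J,Z)$ choices.
- For each remaining vertex, whether its image is new or which earlier image it repeats.

Passing to the longer record multiplies the weight by $\bar q^{\,m-|J|}$, and by $n$ for each new vertex. Summed over the last item, these multipliers total at most $2^{rm}\mu(F\setminus J,Z\cup V(J))$. By (1), the total weight of all records grows in each step by a factor of at most $(2^{r+1}ec_1L^2)^m\mu(F,Z)$. Therefore
$$|\mathcal E|^L\le n^{rm}\Bigl((2^{r+1}ec_1L^2)^m\mu(F,Z)\Bigr)^L.$$
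Since $n^{1/L}\le e$, this gives $|\mathcal E|\le\kappa^m\mu(F,Z)$. ∎

## 4. Online embeddings via prices

### 4.1. Pools, prices and tasks

In proving Theorem 1 we may assume that $p<1$ and $|R|\le(1-\varepsilon)n$. We may also assume that $q\ge n^{-r}$, since otherwise Builder cannot add any edge. Then $q\le e^{-2}$ and $\varepsilon n\ge n^{2/(r+2)}$. Set
$$N=\Bigl\lfloor\frac{\varepsilon n}{2L}\Bigr\rfloor,\qquad W=\frac{36n}{N},\qquad\eta=\frac{\varepsilon}{10L^2},$$
and, for $0\le j\le L$,
$$q_j=qe^{j/L}\le\bar q,\qquad\theta_j=2(L-j)\eta,\qquad M_j=3n(1+1/L)^j<9n.$$
Finally, with $K$ from Theorem 2.1, set
$$\rho_1=\Bigl(\frac{8en}{N}\Bigr)^r\kappa\bar q,\qquad\Lambda=\frac{48r^2L^4W}{\eta},\qquad\rho=2r\Lambda\rho_1,\qquad p'=K\rho\ln^2\binom nr.\tag{2}$$

We have $\rho_1=O(\varepsilon^{-r}L^{r+2}q)$ and $\Lambda=O(\varepsilon^{-2}L^7)$, so $Lp'=O(\varepsilon^{-r-2}L^{r+12}q)$. For large $C$, we may therefore assume that $G^{(r)}(n,p)$ contains the union of independent copies $G_0,\dots,G_{L-1}$ of $G^{(r)}(n,p')$. Write $G_{\ge j}=G_j\cup\dots\cup G_{L-1}$, so that $G_{\ge L}$ is empty.

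Fix a partition of $[n]\setminus R$ into *pools* $V_0,\dots,V_L$ with $|V_1|=\dots=|V_L|=N$, and write $V_{\ge j}=V_j\cup\dots\cup V_L$. A vertex of $V_j$ has *price* $W^j$. The total price of a set $Y$ is denoted by $c(Y)$.

**Definition 4.1.** A *$j$-task* is a triple $(H,X,Y)$ with the following properties.

- $H$ is a tame $r$-graph on $X\cup Z$, where $X$ is disjoint from $[n]$ and $Z\subseteq[n]$, and $H$ is $q_j$-safe over $Z$.
- $Z\cap V_{\ge j}\subseteq Y\subseteq V_{\ge j}$.
- The *value* $\Phi=W^j|X|+c(Y)$ is at most $M_j$, and $|V_j\setminus Y|\ge|X|+N/2$.

A *placement* is an injection $\varphi:X\to V_{\ge j}\setminus Y$, extended by the identity on $Z$. It is *cheap* if $c(\varphi(X)\setminus V_j)\le\theta_j\Phi$.

A placement is injective on all of $V(H)$. Let $\mathcal P_j$ be the event that every $j$-task has a cheap placement that embeds $H$ into $G_{\ge j}$.

**Proposition 4.2.** Whp $\mathcal P_0$ holds.

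We prove this in Section 5.

### 4.2. The greedy strategy

Fix $Z\subseteq[n]$ and a set $Y$ with $Z\cap V_{\ge j}\subseteq Y\subseteq V_{\ge j}$. A *$j$-play* is a sequence $H_0\subseteq H_1\subseteq\cdots$ of tame $r$-graphs, where $H_0$ is edgeless on $Z$ and the edges added in round $i$ are $q_j$-safe over $V(H_{i-1})$. Each $H_i$ may depend on the earlier answers.

The *greedy strategy* starts from the identity on $Z$. In each round it extends the current embedding into $G_{\ge j}$, using unoccupied vertices of $V_{\ge j}\setminus Y$ of the least possible total price. Let $s_i=|V(H_i)\setminus Z|$, and let $T_i$ be the total price paid in the first $i$ rounds.

**Lemma 4.3.** Suppose that $\mathcal P_j$ holds and that the greedy strategy has completed $m-1$ rounds of a $j$-play. Suppose also that
$$\Phi':=W^js_m+c(Y)+T_{m-1}\le M_j\qquad\text{and}\qquad|V_j\setminus Y|\ge s_{m-1}+s_m+N/2.$$
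Then it completes round $m$, and $T_m\le W^js_m+\theta_j\Phi'$.

*Proof.* Let $\varphi$ be the current embedding of $H_{m-1}$. Let $X_i$ be the set of vertices added in round $i$; we name these vertices outside $[n]$. Put $X=X_1\cup\dots\cup X_m$.

Form $H^*$ by replacing each edge $f$ added in a round $i\le m$ with
$$(f\cap X_i)\cup\varphi(f\setminus X_i).$$
The map that is the identity on $X$ and equals $\varphi^{-1}$ on the other vertices is a folding of $H^*$ into $H_m$. So $H^*$ is tame by Lemma 3.2. In $H^*$, edges from different rounds share no vertex of $X$. Hence $H^*$ is $q_j$-safe over $V(H^*)\setminus X$.

Let $Y^*$ consist of $Y$ and the $s_{m-1}$ vertices used so far. By our assumptions, $(H^*,X,Y^*)$ is a $j$-task of value $\Phi'$. Take a cheap placement $\psi$ that embeds $H^*$ into $G_{\ge j}$.

For every $i\le m$, the restriction of $\psi$ to $X_i$ is a legal move in round $i$, because it avoids $Y$ and everything used before that round. Thus round $m$ can be completed. The greedy move in round $i$ costs at most $c(\psi(X_i))$, so
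$$T_m\le c(\psi(X))\le W^js_m+\theta_j\Phi'.\qquad∎$$

### 4.3. Proofs of Theorem 1 and its corollaries

*Proof of Theorem 1.* Assume $\mathcal P_0$, and let Embedder play greedily. By Lemma 3.3, all of Builder's $r$-graphs are tame.

Group consecutive rounds into *phases*, ending a phase as soon as it has added at least $\varepsilon n/4$ vertices. There are at most $5/\varepsilon$ phases. Each phase is a $0$-play, in which $Y$ is the set of pool vertices used in earlier phases and $Z=R\cup Y$.

We show by induction on the rounds that Embedder can move, and that the price paid in any phase exceeds the number of vertices added in that phase by at most $3n\theta_0$. While this holds, the total price paid is at most
$$n+3n\theta_0\cdot\frac5\varepsilon=n+\frac{3n}{L}\le2n.$$

Consider round $m$ of the current phase, with the notation of Lemma 4.3. The last display gives $\Phi'\le n+2n=M_0$. We also have
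$$|V_0|\ge n-|R|-\varepsilon n/2,\qquad|Y|+s_m\le(1-\varepsilon)n-|R|,\qquad s_{m-1}<\varepsilon n/4.$$
Hence $|V_0\setminus Y|\ge s_m+\varepsilon n/2\ge s_{m-1}+s_m+N/2$. By Lemma 4.3, the round is completed and $T_m\le s_m+3n\theta_0$. ∎

*Proof of Corollary 2.* By Lemma 2.3, presenting all of $H$ is a legal first move for Builder, unless $H$ is edgeless on $R$ and there is nothing to prove. ∎

*Proof of Corollary 3.* Take an $(r+1)$-graph on $[2n]$ with edge probability $p$, and let $R=\{n+1,\dots,2n\}$. The links of the vertices of $R$, restricted to $[n]$, are independent copies of $G^{(r)}(n,p)$. Encode an edge $f$ of colour $c$ as $f\cup\{n+c\}$. Coloured embeddings are then exactly the embeddings that fix $R$ pointwise. Apply Corollary 2 with $r+1$, $2n$ and $\varepsilon/2$. ∎

## 5. Offline embeddings via covers: proof of Proposition 4.2

Since $W^L>9n$, every $L$-task has $X=\varnothing$ and hence no edges. Thus $\mathcal P_L$ always holds.

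Fix $j<L$ and condition on an outcome of $G_{\ge j+1}$ for which $\mathcal P_{j+1}$ holds. It suffices to show that $\mathcal P_j$ fails with conditional probability $o(1/L)$.

Fix a $j$-task $(H,X,Y)$ with $X\ne\varnothing$, root set $Z$ and value $\Phi$. Put $k=|X|+|Y|$. Then $k\le n$ and $W^jk\le\Phi$. Let
$$\mathcal F=\bigl\{\varphi(H)\setminus G_{\ge j+1}:\ \varphi\text{ is a cheap placement}\bigr\}.$$
The task has the required placement exactly when $G_j$ contains a member of $\mathcal F$. We may therefore assume that $\varnothing\notin\mathcal F$.

**Lemma 5.1.** Every cover $\mathcal C$ of $\mathcal F$ satisfies $\sum_{C\in\mathcal C}\rho^{|C|}\ge3rkL^2$.

*Proof of Proposition 4.2, assuming Lemma 5.1.* By Theorem 2.1, the task fails with probability at most $\exp(-3rkL^2)$.

We count the tasks with a given $k$, ignoring the names of the vertices in $X$ and any isolated roots. Safety gives $n^{|X|}q_j^{|H|}\ge1$, and $q_j\le1/e$, so $H$ has at most $kL$ edges. There are at most $k$ choices for $|X|$, at most $n^k$ for $Y$, and at most $(2n)^{rkL}$ for $H$. The product is at most $\exp(2rkL^2)$.

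Hence $\mathcal P_j$ fails with probability at most $\sum_{k\ge1}\exp(-rkL^2)=o(1/L)$. ∎

*Proof of Lemma 5.1.* Suppose that a cover $\mathcal C$ violates the bound. Its members are non-empty, so (2) gives
$$\sum_{C\in\mathcal C}(2r\rho_1)^{|C|}<\frac{3rkL^2}{\Lambda}=\frac{\eta k}{16rL^2W}=:b.\tag{3}$$
We will construct a member of $\mathcal F$ that contains no member of $\mathcal C$.

**Discarding overloaded host vertices.** Let $U$ be the set of $v\in V_j$ with
$$\sum_{C\in\mathcal C:\,v\in V(C)}\rho_1^{|C|}>1/8.$$
Since $|V(C)|\le(2r)^{|C|}$, inequality (3) gives $|U|\le8b\le k/W\le N/36$. Thus the set $A=V_j\setminus(Y\cup U)$ satisfies
$$|A|\ge|X|+N/4.\tag{4}$$

**Threats.** We maintain a set $D\subseteq X$ of *delegated* vertices, and an embedding $\varphi$ of $H[Z\cup D]$ into $G_{\ge j+1}$ that fixes $Z$ and sends $D$ into $V_{\ge j+1}\setminus Y$. The set $D$ will always be *closed*, meaning that the edges of $H$ not inside $Z\cup D$ are $q_{j+1}$-safe over $Z\cup D$. We start with $D=\varnothing$, which is closed.

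Call $C\in\mathcal C$ *active* if every edge of $C$ meets $A$ and $V(C)\setminus A\subseteq Z\cup\varphi(D)$. A *threat* is a pair $(C,f)$ in which $C$ is active and
$$f:V(C)\cap A\to X\setminus D$$
is an injection that, together with $\varphi^{-1}$, sends every edge of $C$ to an edge of $H$. Its *weight* is $(8e/N)^t$, where $t=|V(C)\cap A|$.

**Claim 5.2.** The threats with a given first coordinate $C$ have total weight at most $\rho_1^{|C|}$.

*Proof.* If there is such a threat, then closedness of $D$ shows that $C$ is $\bar q$-safe over $V(C)\setminus A$. By tameness there are then at most $n^t(\kappa\bar q)^{|C|}$ such threats. The claim follows since $t\le r|C|$. ∎

**Delegation.** Call $x\in X\setminus D$ *heavy* if the threats $(C,f)$ with $x$ in the image of $f$ have total weight more than $1/8$. While there is a heavy vertex, perform the following round.

1. Add one heavy vertex to $D$.
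2. While some set $F$ of edges of $H$, none inside $Z\cup D$, satisfies $\mu_{q_{j+1}}(F,Z\cup D)<1$, add $V(F)\setminus Z$ to $D$.
3. Extend $\varphi$ to the enlarged $H[Z\cup D]$ by the greedy strategy at level $j+1$, with blocked set $Y\setminus V_j$.

After the second step, $D$ is closed again. Since it was closed at the start of the round, and subgraphs of $H$ are tame, the successive $r$-graphs $H[Z\cup D]$ form a $(j+1)$-play. The next two claims show that the third step is always possible.

**Claim 5.3.** At the end of the second step of any round, $|D|\le\eta k/W$.

*Proof.* Suppose that this is round $h$. Once a member $C$ is active it stays active, and its set of threats can only shrink. By Claim 5.2 and (3), all threats that ever exist have total weight at most $b$. Each round permanently removes threats of total weight more than $1/8$, so $h\le8b$.

Let $F_1,F_2,\dots$ be the sets chosen in the second steps so far, and let $v_i$ be the number of vertices added with $F_i$. These edge sets are disjoint; call their union $E$. We have $|D|=h+\sum_iv_i$ and $V(E)\subseteq Z\cup D$. Since $H$ is $q_j$-safe over $Z$,
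$$1\le n^{|D|}q_j^{|E|}=n^h\,e^{-|E|/L}\prod_i\bigl(n^{v_i}q_{j+1}^{|F_i|}\bigr)\le n^h\,e^{-|E|/L}.$$
Hence $|E|\le hL^2$, and
$$|D|\le h+r|E|\le2rL^2h\le16rL^2b=\eta k/W.\qquad∎$$

**Claim 5.4.** The third step can always be carried out, and $c(\varphi(D))\le\theta_j\Phi$ throughout.

*Proof.* We use induction on the round $m$, with the notation of Lemma 4.3 at level $j+1$. Claim 5.3 gives $W^{j+1}s_m\le\eta W^jk\le\eta\Phi$, and by induction $T_{m-1}\le\theta_j\Phi$. Therefore
$$\Phi'\le(\eta+1+\theta_j)\Phi\le(1+3L\eta)\Phi\le M_{j+1}.$$
Moreover,
$$|Y\cap V_{j+1}|+s_{m-1}+s_m\le2\Phi'/W^{j+1}\le18n/W=N/2.$$
Since $|V_{j+1}|=N$, both assumptions of Lemma 4.3 hold. So the round is completed, and
$$T_m\le\eta\Phi+\theta_{j+1}(1+3L\eta)\Phi\le(\theta_{j+1}+2\eta)\Phi=\theta_j\Phi.$$
Here we used $3L\theta_{j+1}\le6L^2\eta\le1$. ∎

**Completing the placement.** When the process stops, there is no heavy vertex. Also, for each $v\in A$, the threats involving $v$ have total weight at most $1/8$, by Claim 5.2 and the definition of $U$. By (4), a threat of size $t$ has weight at least $(2e/|A|)^t$. Lemma 2.2 therefore gives an injection $\pi:X\setminus D\to A$ that extends $f^{-1}$ for no threat $(C,f)$.

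By Claim 5.4, $\varphi\cup\pi$ is a cheap placement. Let $S\in\mathcal F$ be the set of edges in its image that are missing from $G_{\ge j+1}$. Every edge of $S$ meets $A$, because $\varphi$ embeds $H[Z\cup D]$ into $G_{\ge j+1}$.

As $\mathcal C$ is a cover, some $C\in\mathcal C$ is contained in $S$. Then $C$ is active, and the restriction of $\pi^{-1}$ to $V(C)\cap A$ forms a threat with it. This contradicts the choice of $\pi$. ∎

The proof of Theorem 1 is now complete.

## 6. Spanning hypergraphs: one logarithm is not enough

We construct factors whose components belong to many different isomorphism classes. A given factor is easy to embed, because each host vertex may choose among its many classes. To defeat universality, we choose the classes after seeing the host, so that one vertex lies in none of them.

*Proof of Theorem 4.* Fix an integer $d\ge\max\{2,2/\gamma\}$ and a prime $m>2rd$. Put $\Delta=rd$ and $v=mw$, where the integer $w$ tends to infinity. Implicit constants may now depend on $d$ and $m$.

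**Blocks.** For each $i\in[d]$ and $k\in[r-1]$, choose a permutation $\sigma_{i,k}$ of $\mathbb Z_m\times[w]$ that adds $ki$ to the first coordinate. Require each $\sigma_{i,1}$ to be a single cycle. The resulting *block* has the edges
$$\{x,\sigma_{i,1}(x),\dots,\sigma_{i,r-1}(x)\},\qquad x\in\mathbb Z_m\times[w],\quad i\in[d].$$
Since $m>2rd$, the first coordinates of an edge determine $i$ and the order of its vertices. Thus a block is a connected $\Delta$-regular $r$-graph with $dv$ edges, and it determines its permutations. Because each $\sigma_{i,1}$ is a single cycle, a set of $a$ vertices with $1\le a<v$ spans at most $d(a-1)$ edges.

There are $(w!)^m$ permutations that add a given amount to the first coordinate. For $k=1$, a fraction $1/w$ of them are single cycles. So there are $(w!)^{md(r-1)}w^{-d}$ labelled blocks, and the number $M$ of their isomorphism classes satisfies
$$\bigl(d(r-1)-1\bigr)v\ln v-O(v)\le\ln M\le d(r-1)\,v\ln v.\tag{5}$$

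**The family.** Put $t=\lfloor M/2\rfloor$ and $n=vt^{2d}$. Then $v=(\ln n)^{1-o(1)}$ by (5). Define $q_0$ and $q$ by
$$n^{v-1}q_0^{dv}=1/t,\qquad q=\Delta\,r!\,q_0.$$
Since $t\le n^{1/(2d)}$, we have $n^{-1/d}\le q_0\le n^{-1/(2d)}\le1/t$.

A member of $\mathcal H$ is obtained by choosing $t$ classes of blocks and taking $n/(vt)$ vertex-disjoint copies of each.

**Sparsity.** Let $H\in\mathcal H$. The quantity $\operatorname{inj}(F,H)$ is at most the product of its values over the components of $F$. It therefore suffices to consider a connected $F\subseteq H$, say with $a$ vertices and $f\ge1$ edges.

Once the image of one vertex of $F$ is fixed, there are at most $(\Delta r!)^f$ ways to complete the embedding. We check that the first vertex has at most $n^aq_0^f$ possible images.

- If $a<v$, then $f\le d(a-1)$, so $n^aq_0^f\ge n$.
- If $a=v$ and $f<dv$, then $n^aq_0^f\ge n/(tq_0)\ge n$.
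- If $F$ is a whole block, then it embeds only into the copies of that block. These have $n/t=n^aq_0^f$ vertices in total.

Hence $H$ is $q$-sparse.

**Failure of universality.** Let $p=q_0t^{1/(dv)}/2$. By (5),
$$p/q=\Omega\bigl(v^{r-1-1/d}\bigr),$$
so $p\ge q(\ln n)^{r-1-\gamma}$ for large $w$.

In $G^{(r)}(n,p)$, the vertex $1$ lies in a copy of a given block with probability at most $vn^{v-1}p^{dv}=v2^{-dv}=o(1)$. By Markov's inequality, whp there are $t$ classes of blocks with no copy through vertex $1$. The member of $\mathcal H$ formed from these classes is spanning, so it does not embed. ∎
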